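\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:skew}}
\newtheorem*{thmB}{Theorem \ref{thm:tables}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\LIS}{\mathrm{LIS}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\Prob}{\operatorname{Prob}}

\title[Skew-merged permutations and contingency tables]{Log-concavity of longest increasing subsequences: skew-merged permutations and contingency tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05A20, 05A05; Secondary: 05E10, 14M15}

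\begin{document}

\begin{abstract}
We prove the conjecture of B\'ona, Lackner and Sagan that the skew-merged permutations of $[n]$, counted by the length of a longest increasing subsequence, form a log-concave sequence. We also give a partial solution of the corresponding problem of Oh and Rhoades for contingency tables with total sum $n$: for arbitrary margins, the log-concavity inequality holds at every zigzag number $k>n/2$.
\end{abstract}

\maketitle

\section{Introduction}

A permutation is \emph{skew-merged} if it is the union of an increasing subsequence and a decreasing subsequence. Let $\LIS(\pi)$ be the largest length of an increasing subsequence of $\pi$, and put
\[
s_{n,k}=|\{\pi\in S_n:\pi\text{ is skew-merged and }\LIS(\pi)=k\}|,\qquad 1\le k\le n.
\]
Stankova \cite{Sta94} showed that the skew-merged permutations are those avoiding $2143$ and $3412$. Atkinson \cite{Atk98} enumerated them by length, and Albert and Vatter \cite{AV13} gave another derivation of the generating function. In their study of Chen's log-concavity conjecture for the whole symmetric group \cite{Che08}, B\'ona, Lackner and Sagan conjectured that $(s_{n,k})_{k=1}^n$ is log-concave \cite[Conjecture 3.3]{BLS17}. They checked this for $n\le 9$, and they proved the analogous statements for permutations of hook shape and for skew-merged involutions. Gao, Xie and Yang \cite{GXY19} treated further families of tableau shapes. These results do not cover $s_{n,k}$, because being skew-merged is not determined by the Robinson--Schensted shape.

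Our first result settles the conjecture for every $n$, with an explicit margin. The main step is Theorem~\ref{thm:formula}, an exact formula that expresses $s_{n,k}$ through the expectation of a bounded function of a hypergeometric random variable.

\begin{theorem}[{\cite[Conjecture 3.3]{BLS17}}]\label{thm:skew}
For all $n\ge3$ and $2\le k\le n-1$,
\[
s_{n,k}^2>\Bigl(1+\frac1{n-k}\Bigr)^2s_{n,k-1}s_{n,k+1}.
\]
Hence $(s_{n,1},\dots,s_{n,n})$ is strictly log-concave.
\end{theorem}

Our second result concerns matrices. Let $\alpha$ and $\beta$ be weak compositions of $n$. An \emph{$\alpha,\beta$-contingency table} is a nonnegative integer matrix with row sums $\alpha$ and column sums $\beta$. Its \emph{zigzag number} is the largest sum of entries along a path that moves down and to the right. For a permutation matrix this is $\LIS$. Let $z_k=z_k(\alpha,\beta)$ count the tables with zigzag number $k$. Oh and Rhoades \cite{OR25} proved that $\sum_kz_kq^{n-k}$ is the Hilbert series of the orbit harmonics ring of these tables, and they raised the problem of its log-concavity. Known log-concavity theorems for contingency tables \cite{BLP23,LM26} and for Kostka numbers \cite{HMMS22} let the margins or the content vary. Here the margins are fixed and the shape varies.

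\begin{theorem}\label{thm:tables}
For all weak compositions $\alpha,\beta$ of $n$ and all $k>n/2$,
\[
z_k^2\ge z_{k-1}z_{k+1}.
\]
If some entry of $\alpha$ or $\beta$ is at least $(n-1)/2$, then the whole sequence $(z_k)$ is log-concave.
\end{theorem}

Theorem~\ref{thm:tables} is only a partial solution of the Oh--Rhoades problem: we do not prove the inequalities with $k\le n/2$ for general margins. For $\alpha=\beta=(1^n)$ the question is Chen's, and we claim nothing new in that case. The theorem follows from Theorem~\ref{thm:truncated}, which realizes a truncation of $(z_k)$, up to a scalar, as the multidegree of an irreducible variety.

\bigskip

\noindent
\textbf{Outline.}
Sections~\ref{sec:comb} and~\ref{sec:geom} collect the facts we use about tableaux and about Grassmannians. In Section~\ref{sec:split} we count the ways of dividing a permutation into an increasing part and a decreasing part, which leads to the formula for $s_{n,k}$. In Section~\ref{sec:real} we build the variety attached to $\alpha$ and $\beta$. Both theorems are deduced in Section~\ref{sec:proof}. The proof of Theorem~\ref{thm:skew} does not use Sections~\ref{sec:geom} and~\ref{sec:real}.

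\section{Background and Notation: Combinatorics}\label{sec:comb}

A general reference for this section is Stanley \cite[Chapter 7]{Sta99}.

\subsection{Permutations of hook shape}

We identify $\pi\in S_n$ with its set of \emph{entries} $(i,\pi_i)$ in the plane. A set of entries is \emph{increasing} or \emph{decreasing} if the corresponding subsequence is. An increasing set and a decreasing set share at most one entry.

By Schensted's theorem, a permutation with $\LIS(\pi)=k$ has a decreasing set of size $n-k+1$ exactly when its shape is the hook $(k,1^{n-k})$. There are $\binom{n-1}{k-1}^2$ permutations of this shape. We write
\[
C=\sum_{a,b\ge0}\binom{a+b}{a}^2x^ay^b.
\]

\subsection{The hypergeometric distribution}

For $n\geq1$ and $0\le k\le n$, let $H_{n,k}$ be a random variable with
\[
\Prob(H_{n,k}=j)=\binom kj\binom{n-k}j\Big/\binom nk,\qquad j\ge0.
\]
It counts the elements outside $[k]$ in a uniformly random $k$-subset of $[n]$. Thus
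\begin{equation}\label{eq:hyper}
\EE[H_{n,k}]=\frac{k(n-k)}n,\qquad \Prob(H_{n,k}=0)=\binom nk^{-1}.
\end{equation}

\subsection{Kostka numbers}

Let $K_{\lambda,\alpha}$ be the number of semistandard tableaux of shape $\lambda$ and content $\alpha$. It is zero unless $|\lambda|=|\alpha|$. The Robinson--Schensted--Knuth correspondence takes the zigzag number to the length of the first row, so
\begin{equation}\label{eq:rsk}
z_k=\sum_{\lambda\vdash n,\ \lambda_1=k}K_{\lambda,\alpha}K_{\lambda,\beta}.
\end{equation}
For a partition $\lambda$ inside the rectangle $(s^r)$, its \emph{complement} $\lambda^\vee$ has parts $\lambda^\vee_i=s-\lambda_{r+1-i}$. Suppose that $\beta$ has $r$ entries, all between $0$ and $s$. The Schur polynomial of $\lambda^\vee$ in $x_1,\dots,x_r$ is obtained from that of $\lambda$ by inverting the variables and multiplying by $(x_1\cdots x_r)^s$. Therefore
\begin{equation}\label{eq:complement}
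K_{\lambda^\vee,(s-\beta_1,\dots,s-\beta_r)}=K_{\lambda,\beta}.
\end{equation}

\section{Background and Notation: Schubert calculus}\label{sec:geom}

All varieties are defined over algebraically closed fields containing $\CC$. We refer to Eisenbud and Harris \cite{EH16} for intersection theory.

\subsection{Schubert classes}

Let $E$ be a vector space of dimension $r+s$ with a complete flag $E_1\subset\dots\subset E_{r+s}$, and let $\Gr(r,E)$ be the Grassmannian of $r$-dimensional subspaces. For $\lambda\subseteq(s^r)$, the Schubert variety
\[
X_\lambda=\{V\in\Gr(r,E):\dim(V\cap E_{\lambda_{r+1-i}+i})\ge i\text{ for }1\le i\le r\}
\]
is irreducible of dimension $|\lambda|$. Its open cell consists of those $V$ for which $j\mapsto\dim(V\cap E_j)$ jumps exactly at the indices $\lambda_{r+1-i}+i$.

The classes $\sigma_\lambda=[X_{\lambda^\vee}]$ form a basis of the Chow ring, and
\begin{equation}\label{eq:duality}
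\int\sigma_\lambda\cdot[X_\mu]=\int\sigma_\lambda\sigma_{\mu^\vee}=\delta_{\lambda\mu}.
\end{equation}
Writing $\sigma_a$ for the class of the one-row partition $(a)$, Pieri's rule gives
\begin{equation}\label{eq:pieri}
\sigma_{\alpha_1}\sigma_{\alpha_2}\cdots=\sum_{\lambda\subseteq(s^r)}K_{\lambda,\alpha}\,\sigma_\lambda.
\end{equation}
On a projective space, $\sigma_a=h^a$ for the hyperplane class $h$. The Chow ring of a product of Grassmannians is the tensor product of the Chow rings of its factors, and it does not depend on the ground field.

\subsection{Transversality and the Khovanskii--Teissier inequality}

We use two classical theorems.

\begin{theorem}[Kleiman \cite{Kle74}; see {\cite[Chapter 1]{EH16}}]\label{thm:kleiman}
Let a product $\Gamma$ of general linear groups act transitively on a projective variety $G$. Let $Z\subseteq G$ be an irreducible subvariety, and let $q:T\to G$ be a morphism from a smooth irreducible projective variety. For all $\gamma$ in a dense open subset of $\Gamma$, the scheme $q^{-1}(\gamma Z)$ is empty or generically reduced of the expected dimension, and its class is $q^*[Z]$.
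\end{theorem}

\begin{theorem}[Khovanskii--Teissier; see {\cite[Section 1.6]{Laz04}} and \cite{Huh12}]\label{thm:KT}
If $\sum_jc_jh_1^jh_2^{d-j}$ is the class of an irreducible subvariety of $\PP^d\times\PP^d$, then $c_j^2\ge c_{j-1}c_{j+1}$ for $0<j<d$.
\end{theorem}

\section{Splittings of skew-merged permutations}\label{sec:split}

\subsection{Large and small splittings}

\begin{definition}
A \emph{splitting} of $\pi$ is an increasing set of entries whose complement is decreasing. It is \emph{large} if it has size $\LIS(\pi)$, and \emph{small} if it has size $\LIS(\pi)-1$. We write $\ell(\pi)$ and $m(\pi)$ for the numbers of large and small splittings.
\end{definition}

Thus $\pi$ is skew-merged exactly when it has a splitting. The next lemma is a form of the known description of the partitions of a split graph, which goes back to Hammer and Simeone \cite{HS81}. We include the proof.

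\begin{lemma}\label{lem:star}
Let $\pi\in S_n$ be skew-merged, with $n\geq1$ and $\LIS(\pi)=k$.
\begin{enumerate}
\item Every splitting is large or small, and $\ell(\pi)\ge1$.
\item Every small splitting is contained in every large splitting.
\item If $\ell(\pi)\ge2$, then $m(\pi)=1$.
\item We have $m(\pi)\ge1$ if and only if $\pi$ has hook shape.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $I$ be a splitting, and let $A$ be an increasing set of size $k$. At most one entry of $A$ lies outside $I$, so $k-1\le|I|\le k$. If $|I|=k-1$, then $I\subset A$, and $A$ is a large splitting.

(2) For splittings $I$ and $J$, the set $I\setminus J$ is both increasing and decreasing. Hence $|I\setminus J|\le1$. When $|I|=|J|+1$, this forces $J\subset I$.

(3) Let $I\ne I'$ be large, and put $J=I\cap I'$. By the bound just proved, $I=J\cup\{u\}$ and $I'=J\cup\{v\}$ for some entries $u\ne v$. The pair $\{u,v\}$ is decreasing, since otherwise $I\cup I'$ would be an increasing set of size $k+1$. Every other pair of entries outside $J$ lies in the complement of $I$ or in the complement of $I'$, so it is decreasing too. Thus $J$ is a small splitting. By (2), it is the only one.

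(4) The complement of a small splitting is a decreasing set of size $n-k+1$. Conversely, let $D$ be such a set, and let $A$ be an increasing set of size $k$. Since $|A\cap D|\le1$, these two sets cover $\pi$. The complement of $D$ is then contained in $A$, so it is a small splitting.
\end{proof}

Parts (1) and (3) give the identity
\begin{equation}\label{eq:star}
(\ell(\pi)-1)(m(\pi)-1)=0.
\end{equation}

\subsection{Generating functions}

Give a skew-merged $\pi\in S_n$ with $\LIS(\pi)=k$ the weight $w(\pi)=x^{k-1}y^{n-k}$. In this subsection, unlabeled sums run over all nonempty skew-merged permutations, and we drop the argument $\pi$. Define
\[
M=\sum\ell m\,w.
\]
A \emph{marked splitting} is a triple $(\pi,J,v)$ such that $v\notin J$ and both $J$ and $J\cup\{v\}$ are splittings of $\pi$. By Lemma~\ref{lem:star}, $M$ counts marked splittings with weight $x^{|J|}y^{n-1-|J|}$. Entries that can pass between the two monotone parts also play a central role in the enumeration by length \cite{Atk98,AV13}.

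\begin{lemma}\label{lem:merge}
We have
\[
\sum m(\ell-1)\,w=yM,\qquad \sum_{m\ge1}\ell(m-1)\,w=xM.
\]
\end{lemma}

\begin{proof}
Fix $\pi$ and a small splitting $J$, with complement $D$. Call $v\in D$ \emph{movable} if $J\cup\{v\}$ is increasing. By Lemma~\ref{lem:star}(2), there are exactly $\ell(\pi)$ movable entries.

Let $u\ne v$ be movable. An entry of $J$ forms an increasing pair with each of them. It cannot be northeast of one and southwest of the other, because $\{u,v\}$ is decreasing. So it is southwest of both or northeast of both. It follows that no entry of $J$ lies between $u$ and $v$ in position or in value, and that every entry of $D$ between $u$ and $v$ is movable. The movable entries therefore occupy consecutive positions and consecutive values, and they form $\ell(\pi)-1$ adjacent pairs.

Hence the first sum counts triples consisting of $\pi$, a small splitting $J$, and an adjacent pair of movable entries. Merging that pair into one entry produces a marked splitting and divides the weight by $y$. This is a bijection: its inverse replaces the marked entry by a decreasing pair with consecutive positions and values. This proves the first identity.

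Only permutations with $m\ge1$ contribute to $M$ or to either sum. If $\pi$ is one of them, its reverse has a longest increasing subsequence of length $n-k+1$, by Lemma~\ref{lem:star}(4). The splittings of the reverse are the complements of the splittings of $\pi$. Reversal therefore exchanges $\ell$ with $m$ and $x$ with $y$, and it turns the first identity into the second.
\end{proof}

\begin{proposition}\label{prop:gf}
We have
\[
1+\sum_{n\ge k\ge1}s_{n,k}\,x^ky^{n-k}=\Bigl(1-y-\frac{2xy}{1-x-y}\Bigr)C.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:star}, $\ell m-m(\ell-1)-\ell(m-1)=1$. Multiply by $w$ and sum over the permutations with $m\ge1$, which are those of hook shape. Lemma~\ref{lem:merge} gives
\begin{equation}\label{eq:M}
(1-x-y)M=\sum_{n\ge k\ge1}\binom{n-1}{k-1}^2x^{k-1}y^{n-k}=C.
\end{equation}

Next, a permutation of length $a+b$ together with a splitting of size $a$ is determined by the positions and the values of that splitting. Both can be chosen freely, so there are $\binom{a+b}a^2$ such pairs. By Lemma~\ref{lem:star}(1),
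\[
C-1=x\sum\ell\,w+y\sum m\,w.
\]
Equation \eqref{eq:star} says that $\ell-1=m(\ell-1)$, so Lemma~\ref{lem:merge} gives $\sum\ell\,w=\sum w+yM$. Since $m=\ell m-m(\ell-1)$, it also gives $\sum m\,w=(1-y)M$. Consequently,
\[
1+x\sum w=C-xyM-y(1-y)M=C-y(1-x-y)M-2xyM.
\]
The left side is the series in the statement. Substituting \eqref{eq:M} finishes the proof.
\end{proof}

\subsection{An exact formula}

\begin{theorem}\label{thm:formula}
For $1\le k\le n$,
\[
s_{n,k}=\frac1n\binom nk^2(k-e_{n,k}),\qquad\text{where}\qquad
e_{n,k}=\EE\Bigl[\frac{H_{n,k}}{2H_{n,k}-1}\Bigr].
\]
\end{theorem}

\begin{proof}
Write $H=H_{n,k}$. For $t\ge1$, the coefficient of $x^ay^b$ in $(1-x-y)^{-t}$ is $\binom{a+b+t-1}{t-1}\binom{a+b}a$. For $0\le j\le\min(k,n-k)$, expanding into factorials gives
\begin{equation}\label{eq:multinomial}
\binom{2j}j\binom n{2j}\binom{n-2j}{k-j}=\binom nk\binom kj\binom{n-k}j=\binom nk^2\Prob(H=j).
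\end{equation}
Summing over $j$ shows that
\[
C=\sum_{j\ge0}\binom{2j}j\frac{(xy)^j}{(1-x-y)^{2j+1}},
\qquad\text{so}\qquad
\frac{2xy\,C}{1-x-y}=\sum_{j\ge1}2\binom{2j-2}{j-1}\frac{(xy)^j}{(1-x-y)^{2j}}.
\]
The coefficient of $x^ky^{n-k}$ in the last series is
\[
\sum_{j=1}^{\min(k,n-k)}2\binom{2j-2}{j-1}\binom{n-1}{2j-1}\binom{n-2j}{k-j}.
\]
Now $2\binom{2j-2}{j-1}=\frac j{2j-1}\binom{2j}j$ and $\binom{n-1}{2j-1}=\frac{2j}n\binom n{2j}$. Using \eqref{eq:multinomial}, the identity $\frac{2j^2}{2j-1}=j+\frac j{2j-1}$, and \eqref{eq:hyper}, this coefficient becomes
\[
\frac1n\binom nk^2\EE\Bigl[\frac{2H^2}{2H-1}\Bigr]=\frac1n\binom nk^2\Bigl(\frac{k(n-k)}n+e_{n,k}\Bigr).
\]
The coefficient of $x^ky^{n-k}$ in $(1-y)C$ is
\[
\binom nk^2-\binom{n-1}k^2=\frac1n\binom nk^2\Bigl(k+\frac{k(n-k)}n\Bigr).
\]
By Proposition~\ref{prop:gf}, $s_{n,k}$ is the second quantity minus the first.
\end{proof}

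For example, the formula gives $(1,11,9,1)$ for $n=4$ and $(1,24,44,16,1)$ for $n=5$. The totals $22$ and $86$ agree with \cite{Atk98}.

\section{Realizable classes and contingency tables}\label{sec:real}

\subsection{Operations preserving realizability}

\begin{definition}
A class in the Chow ring of a product of Grassmannians is \emph{realizable} if it is a nonnegative rational multiple of the class of an irreducible subvariety, defined over some algebraically closed field containing $\CC$.
\end{definition}

Schubert classes are realizable. Passing to a common field shows that the external product of two realizable classes is realizable. The next lemma is a standard argument with a generic translate. Arguments of this kind are used in the theory of volume and covolume polynomials; see \cite{Alu24,Huh26}.

\begin{lemma}\label{lem:transfer}
Let $G$ and $P$ be products of complex Grassmannians, and let $T$ be a smooth irreducible complex projective variety with morphisms $q:T\to G$ and $p:T\to P$. If $\xi$ is realizable on $G$, then $p_*q^*\xi$ is realizable on $P$. In particular, a product of realizable classes on $P$ is realizable.
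\end{lemma}

\begin{proof}
We may assume that $\xi=[Z]$, with $Z$ irreducible over an algebraically closed field $\FF$, and we work over $\FF$. A product $\Gamma$ of general linear groups acts transitively on $G$ with connected stabilizers. Put
\[
W=\{(\gamma,t,z)\in\Gamma\times T\times Z:q(t)=\gamma z\}.
\]
The projection $W\to T\times Z$ is a base change of the map $\Gamma\times G\to G\times G$ given by $(\gamma,z)\mapsto(\gamma z,z)$. It is therefore smooth and surjective, with connected fibers. So $W$ is reduced and irreducible. The fiber of $W$ over $\gamma\in\Gamma$ is $q^{-1}(\gamma Z)$.

If $W\to\Gamma$ is not dominant, then $q^*\xi=0$ by Theorem~\ref{thm:kleiman}. Otherwise, the generic fiber is reduced and irreducible over the function field $\FF(\Gamma)$. Over an algebraic closure of that field, its components $W_1,\dots,W_N$ are permuted transitively by the Galois group. Theorem~\ref{thm:kleiman} gives $q^*\xi=\sum_i[W_i]$. The Galois group fixes the Schubert basis of $P$, so the classes $p_*[W_i]$ are all equal. Hence $p_*q^*\xi=Np_*[W_1]$, which is a nonnegative multiple of $[p(W_1)]$.

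For the last assertion, take $T=P$ and $G=P\times P$, with $p$ the identity and $q$ the diagonal.
\end{proof}

We now cut a partition into an upper part and a lower part. Let $r=r_1+r_2$ with $r_1,r_2\ge1$, and let $0\le c\le s$. For $\mu\subseteq((s-c)^{r_1})$ and $\nu\subseteq(c^{r_2})$, define
\[
\mu*\nu=(c+\mu_1,\dots,c+\mu_{r_1},\nu_1,\dots,\nu_{r_2})\subseteq(s^r).
\]

\begin{lemma}\label{lem:cut}
If $\xi=\sum_\lambda\xi_\lambda\sigma_\lambda$ is realizable on $\Gr(r,\CC^{r+s})$, then
\[
\sum_{\mu,\nu}\xi_{\mu*\nu}\,\sigma_\mu\otimes\sigma_\nu
\]
is realizable on $\Gr(r_1,\CC^{r_1+s-c})\times\Gr(r_2,\CC^{r_2+c})$.
\end{lemma}

\begin{proof}
Fix a complete flag in $E=\CC^{r+s}$ and put $E'=E_{r_2+c}$. Give $E'$ and $E/E'$ the induced flags, and let $P=\Gr(r_1,E/E')\times\Gr(r_2,E')$. Let $T$ be the variety of triples of subspaces $V_2\subseteq V\subseteq V_1$ of $E$ such that
\[
V_2\subseteq E'\subseteq V_1,\qquad \dim V_2=r_2,\qquad\dim V=r,\qquad\dim V_1=r+c.
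\]
The map $p:T\to P$ sending a triple to $(V_1/E',V_2)$ is a Grassmann bundle, so $T$ is smooth, irreducible and projective. Let $q:T\to\Gr(r,E)$ send a triple to $V$.

Fix $\mu$ and $\nu$. Put $\lambda=\mu*\nu$ and $Y=p^{-1}(X_\mu\times X_\nu)$, which is irreducible. We claim that $q$ maps $Y$ birationally onto $X_\lambda$.

Take a triple in $Y$. The conditions defining $X_\lambda$ with $i\le r_2$ hold for $V$ because they hold for $V_2$. For $i=r_2+j$ with $j\ge1$, the relevant index is
\[
a=\lambda_{r+1-i}+i=(r_2+c)+\mu_{r_1+1-j}+j.
\]
Since $V_1/E'\in X_\mu$, we have $\dim(V_1\cap E_a)\ge r_2+c+j$. As $V$ has codimension $c$ in $V_1$, this gives $\dim(V\cap E_a)\ge i$. Thus $q(Y)\subseteq X_\lambda$.

Conversely, let $V$ lie in the open cell of $X_\lambda$. Exactly $r_2$ of its jumps occur at indices at most $r_2+c$, so $\dim(V\cap E')=r_2$. The only point of $T$ over $V$ therefore has $V_2=V\cap E'$ and $V_1=V+E'$. The jumps of $V$ show that $V_2\in X_\nu$ and $V_1/E'\in X_\mu$, so this point lies in $Y$. This proves the claim.

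By \eqref{eq:duality} and the projection formula, the coefficient of $\sigma_\mu\otimes\sigma_\nu$ in $p_*q^*\xi$ is
\[
\int p_*q^*\xi\cdot[X_\mu\times X_\nu]=\int q^*\xi\cdot[Y]=\int\xi\cdot[X_\lambda]=\xi_{\mu*\nu}.
\]
Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\subsection{Tables with a bounded second row}

Fix weak compositions $\alpha,\beta$ of $n\geq1$. For $0\le c\le k\le n$, define
\[
z_k^{(c)}=\sum_{\substack{\lambda\vdash n\\ \lambda_1=k,\ \lambda_2\le c}}K_{\lambda,\alpha}K_{\lambda,\beta}.
\]

\begin{theorem}\label{thm:truncated}
For $0\le c\le n$, the class
\[
\sum_{k=c}^nz_k^{(c)}\,h_1^{k-c}h_2^{n-k}
\]
is realizable on $\PP^{n-c}\times\PP^{n-c}$. Consequently, $(z_c^{(c)},z_{c+1}^{(c)},\dots,z_n^{(c)})$ is log-concave.
\end{theorem}

\begin{proof}
Append zeros so that $\alpha$ and $\beta$ both have $r\ge2$ entries. On $\Gr(r,\CC^{r+n})$, equations \eqref{eq:pieri} and \eqref{eq:complement} give
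\[
\xi=\prod_{i=1}^r\sigma_{\alpha_i}=\sum_\lambda K_{\lambda,\alpha}\,\sigma_\lambda,
\qquad
\eta=\prod_{i=1}^r\sigma_{n-\beta_i}=\sum_\lambda K_{\lambda,\beta}\,\sigma_{\lambda^\vee}.
\]
Both classes are realizable by Lemma~\ref{lem:transfer}.

Let $B=\Gr(r-1,\CC^{r-1+c})$. In the following sums, $c\le k\le n$ and $\nu\subseteq(c^{r-1})$, and $\nu^\vee$ is the complement of $\nu$ in $(c^{r-1})$. Apply Lemma~\ref{lem:cut} to $\xi$ with $(r_1,r_2)=(1,r-1)$ and parameter $c$. It shows that
\[
\xi'=\sum_{k,\nu}K_{(k,\nu),\alpha}\;h_1^{k-c}\otimes\sigma_\nu
\]
is realizable on $\PP^{n-c}\times B$. Next apply it to $\eta$ with $(r_1,r_2)=(r-1,1)$ and parameter $n-c$. For these choices, $\nu^\vee*(n-k)$ is the complement of $(k,\nu)$ in $(n^r)$. So
\[
\eta'=\sum_{k,\nu}K_{(k,\nu),\beta}\;\sigma_{\nu^\vee}\otimes h_2^{n-k}
\]
is realizable on $B\times\PP^{n-c}$.

Now apply Lemma~\ref{lem:transfer} to the external product $\xi'\otimes\eta'$, with $T=\PP^{n-c}\times B\times\PP^{n-c}$. Here $q$ is induced by the diagonal of $B$, and $p$ forgets the factor $B$. By \eqref{eq:duality}, a term $(k,\nu)$ of $\xi'$ and a term $(k',\nu')$ of $\eta'$ contribute only if $\nu=\nu'$. Their Kostka numbers are then both nonzero only if $k=k'=n-|\nu|$. The resulting realizable class is thus
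\[
\sum_{k,\nu}K_{(k,\nu),\alpha}K_{(k,\nu),\beta}\,h_1^{k-c}h_2^{n-k}=\sum_{k=c}^nz_k^{(c)}\,h_1^{k-c}h_2^{n-k}.
\]
Log-concavity follows from Theorem~\ref{thm:KT}.
\end{proof}

\section{Proof of log-concavity}\label{sec:proof}

For skew-merged permutations, rough bounds on the expectation in Theorem~\ref{thm:formula} are enough.

\begin{lemma}\label{lem:bounds}
We have $0\le e_{n,k}\le1$ for $1\le k\le n$. If $n\ge3$ and $1\le k\le n-1$, then $e_{n,k}\ge1/3$.
\end{lemma}

\begin{proof}
The quantity $j/(2j-1)$ equals $0$ at $j=0$ and lies between $1/2$ and $1$ for $j\ge1$. This gives the first assertion. For $1\le k\le n-1$ we have $\binom nk\ge n\ge3$, so \eqref{eq:hyper} gives
\[
e_{n,k}\ge\frac12\Prob(H_{n,k}\ge1)\ge\frac12\cdot\frac23=\frac13.\qedhere
\]
\end{proof}

\begin{thmA}
For $n\ge3$ and $2\le k\le n-1$,
\[
s_{n,k}^2>\Bigl(1+\frac1{n-k}\Bigr)^2s_{n,k-1}s_{n,k+1}.
\]
\end{thmA}

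\begin{proof}
Each $s_{n,j}$ is positive, since it counts all permutations of shape $(j,1^{n-j})$ among others. Theorem~\ref{thm:formula} gives
\[
\frac{s_{n,k}^2}{s_{n,k-1}s_{n,k+1}}
=\Bigl(1+\frac1{n-k}\Bigr)^2\cdot\frac{(k+1)^2}{k^2}\cdot\frac{(k-e_{n,k})^2}{(k-1-e_{n,k-1})(k+1-e_{n,k+1})}.
\]
By Lemma~\ref{lem:bounds}, we have $e_{n,k}\le1$, $e_{n,k-1}\ge1/3$ and $e_{n,k+1}\ge0$. The product of the last two factors is therefore at least
\[
\frac{(k+1)^2}{k^2}\cdot\frac{(k-1)^2}{(k-\frac43)(k+1)}=\frac{(k+1)(k-1)^2}{k^2(k-\frac43)}.
\]
This exceeds $1$, because
\[
(k+1)(k-1)^2-k^2\Bigl(k-\frac43\Bigr)=\frac{k^2-3k+3}3>0.\qedhere
\]
\end{proof}

For contingency tables, it remains to choose the truncation so that it discards nothing.

\begin{thmB}
For $k>n/2$, we have $z_k^2\ge z_{k-1}z_{k+1}$. If some entry of $\alpha$ or $\beta$ is at least $(n-1)/2$, this holds for every $k$.
\end{thmB}

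\begin{proof}
The inequality is trivial for $k\ge n$, since then $z_{k+1}=0$. Let $n/2<k<n$ and put $c=k-1$. If $\lambda\vdash n$ has $\lambda_1=k-1$, then $\lambda_2\le c$. If $\lambda_1\ge k$, then $\lambda_2\le n-k\le c$. By \eqref{eq:rsk}, we get $z_j=z_j^{(c)}$ for $j=k-1,k,k+1$, and Theorem~\ref{thm:truncated} gives the inequality.

Now suppose that some row or column has sum $a\ge(n-1)/2$. That row or column lies on a path moving down and to the right, so every table has zigzag number at least $a$. For $k\le a$ we therefore have $z_{k-1}=0$. For $k\ge a+1$ we have $k>n/2$, and the first part applies.
\end{proof}

Equality can occur in Theorem~\ref{thm:tables}. For $\alpha=\beta=(a,a)$, equation \eqref{eq:rsk} gives $z_k=1$ for all $a\le k\le2a$.

\medskip

\noindent
\textbf{AI disclosure.}
This paper was written by an AI system. None of the proofs relies on a computer calculation.

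\end{document}
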